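\documentclass[a4paper,11pt]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\artanh}{artanh}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\sI}{\mathsf{I}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{The third law of thermodynamics for quantum Heisenberg models and hard-core bosons}
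\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study quantum spins of arbitrary size on a periodic lattice in any dimension, with XYZ couplings that obey the Suzuki--Fisher condition and form a connected graph. We prove that the entropy per site vanishes when the temperature is sent to zero after the thermodynamic limit. The result covers bipartite Heisenberg antiferromagnets in any uniform field, the XY and transverse-field Ising models, and the hard-core Bose gas at every chemical potential. It needs no spectral gap, no reflection positivity and no small parameter.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction and main results}

\subsection{The third law and the degeneracy of the ground state}

In Planck's formulation, the third law of thermodynamics says that the entropy per particle of a macroscopic system tends to zero with the temperature. It is often justified by pointing out that the ground state is non-degenerate. As Griffiths \cite{Gri} emphasized, this takes two limits in the wrong order. The quantity of interest is the \emph{residual entropy}
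\[
 s_0=\lim_{\text{temperature}\to0}\ \lim_{N\to\infty}\frac{\text{entropy}}{N},
\]
and it counts all states of $N$ sites whose excitation energy is $o(N)$. Aizenman and Lieb \cite{AL} identified $s_0$ with the largest entropy density of a translation-invariant ground state of the infinite system. Whether it vanishes depends on the model.

For classical lattice systems the third law is known for Ising ferromagnets \cite{Leff} and for generic short-range interactions \cite{Rad}. For quantum systems it is known when the low-lying states can be described. Examples are solvable chains \cite{LSM}, small perturbations of classical models with a Peierls condition \cite{BKU,DFF}, and the Heisenberg ferromagnet \cite{CGS,NS,Kli}, whose ground states are explicit. No such description is available for the Heisenberg antiferromagnet or the XY model in dimension $d\ge2$. Their finite-volume ground states are unique in each symmetry sector \cite{LM}, and long-range order is known in most cases \cite{DLS,KLS}, but neither fact bounds the number of low-lying states. To our knowledge the third law has remained open for these models, and for hard-core bosons at general filling.

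All these systems obey the Lee--Yang theorem, in the quantum form due to Asano \cite{Asa} and to Suzuki and Fisher \cite{SF}. The work closest to ours concerns the spectral consequences of that theorem. Following \cite{WBGL}, Rayudu and Takahashi \cite{RT} and Bravyi, Gosset, Liu and Wong \cite{BGLW} proved that a field along the Lee--Yang axis opens a gap proportional to the field; see also Hofgard \cite{Hof}. These bounds disappear with the field. They also hold for free spins, which violate the third law. We prove the third law without any such field, assuming in addition that the interaction connects the lattice.

\subsubsection*{Notation}
The open unit disc is $\D$. We write $\sS$ for the Shannon and von Neumann entropies, and $\sS(\cdot\mid\cdot)$ and $\sI(\cdot:\cdot)$ for conditional entropy and mutual information. Constants $C$ and $C_\ell$ never depend on the volume.

\subsection{Spin systems and Hamiltonian}

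Let $\mathbb L=\Z^d\times\{1,\dots,r\}$ with $d,r\ge1$, and let $\Z^d$ act on $\mathbb L$ by translations. Every site $x$ carries a spin $(S_x^1,S_x^2,S_x^3)$ of size $S\in\{\frac12,1,\frac32,\dots\}$. For finite $\Lambda\subset\mathbb L$ let
\begin{equation}\label{eq:H}
 H_\Lambda=-\sum_{\{x,y\}\subset\Lambda,\ x\ne y}\ \sum_{i=1}^3J^i_{xy}S_x^iS_y^i-\sum_{x\in\Lambda}\big(b_xS_x^1+\mu_xS_x^3\big).
\end{equation}
The coefficients are real, and we assume the following.
\begin{enumerate}[label=(A\arabic*)]
\item They are translation invariant, and $\sum_yJ^1_{xy}<\infty$.
\item $|J^2_{xy}|\le J^1_{xy}$, $|J^3_{xy}|\le J^1_{xy}$ and $b_x\ge0$.
\item The graph on $\mathbb L$ with edges $\{\{x,y\}:J^1_{xy}>0\}$ is connected.
\end{enumerate}
The fields $\mu_x$ are arbitrary, and $b_x=0$ is the case of main interest. Here are the standard examples. The unit cell may be enlarged when necessary.
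\begin{itemize}
\item The Heisenberg antiferromagnet on a connected bipartite periodic lattice, in any uniform field. Rotating one sublattice by $\pi$ about the third axis gives $(J^1,J^2,J^3)=(J,J,-J)$.
\item Every nonzero nearest-neighbor XYZ model on $\Z^d$ in zero field. One takes the coupling of largest modulus as $J^1$ and makes it positive by a sublattice rotation.
\item Hard-core bosons with hopping $t>0$, nearest-neighbor interaction $|V|\le2t$, and any periodic external potential and chemical potential. Here $S=\frac12$, $J^1=J^2=2t$ and $J^3=-V$.
\item The Ising ferromagnet in a transverse field of any strength, including the critical one.
\end{itemize}

\subsection{Equilibrium states and ground states}

Thermodynamic limits are taken along the boxes $\Lambda=\Lambda_L=\{-L,\dots,L\}^d\times\{1,\dots,r\}$. We write $N=|\Lambda|$, $E_\Lambda$ for the lowest eigenvalue of $H_\Lambda$, and $M=2\sum_{x\in\Lambda}S^1_x$. For a translation-invariant state $\omega$ of the infinite system, $e(\omega)$, $m(\omega)$ and $s(\omega)$ denote the limits of $\omega(H_\Lambda)/N$, $\omega(M)/N$ and $\sS(\omega|_\Lambda)/N$.

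We use the following standard facts; see \cite[Sections 5.3 and 6.2]{BR}. The functionals $e$ and $m$ are affine and weak$^*$ continuous, and $s$ is affine and upper semicontinuous. We have $e_0:=\lim E_\Lambda/N=\min e$, and
\begin{equation}\label{eq:var}
 \phi_\beta(\kappa):=\beta e_0+\lim_{\Lambda}\frac1N\ln\Tr e^{-\beta H_\Lambda+\kappa M}
 =\max_\omega\big[s(\omega)-\beta(e(\omega)-e_0)+\kappa m(\omega)\big].
\end{equation}
The maximizers are the equilibrium states. They include all limits of Gibbs states with periodic boundary conditions.

Let $\cG$ be the set of translation-invariant states with $e(\omega)=e_0$. By \cite{BKR}, these are exactly the translation-invariant ground states of the dynamics $\alpha_t$. A ground state is a state in whose GNS representation $\alpha_t$ is generated by an operator $H_\omega\ge0$ that annihilates the cyclic vector. Ground states are $\alpha_t$-invariant and form a closed face of the set of all states.

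\subsection{Main results}

The parameter $\kappa$ in \eqref{eq:var} describes a symmetry breaking field of the order of the temperature. We first record what it does at zero temperature. For $\kappa=0$ this is the formula of Aizenman and Lieb \cite{AL}.

\begin{proposition}[Residual entropy]\label{prop:phi}
For $\kappa\ge0$ we have
\begin{equation}\label{eq:phi}
 \phi(\kappa):=\lim_{\beta\to\infty}\phi_\beta(\kappa)=\max_{\omega\in\cG}\,[s(\omega)+\kappa m(\omega)].
\end{equation}
Every limit point of maximizers of \eqref{eq:var} as $\beta\to\infty$ is a maximizer of \eqref{eq:phi}.
\end{proposition}

We set $s_0=\phi(0)$. The following theorem says that $s_0=0$.

\begin{theorem}\label{thm:main}
Assume (A1)--(A3), and let $d$ and $S$ be arbitrary.
\begin{enumerate}[label=(\alph*)]
\item If $\omega_\beta$ is any translation-invariant equilibrium state of \eqref{eq:H} at inverse temperature $\beta$, then
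\[
 \lim_{\beta\to\infty}s(\omega_\beta)=0 .
\]
Moreover, the free energy per site is $e_0-o(\beta^{-1})$. Thus the third law holds.
\item Every translation-invariant ground state $\omega$ satisfies $s(\omega)=0$.
\item Let $n_\Lambda(\eps)$ be the number of eigenvalues of $H_\Lambda$ not exceeding $E_\Lambda+\eps N$, counted with multiplicity. Then
\[
 \lim_{\eps\downarrow0}\ \limsup_{\Lambda}\frac1N\ln n_\Lambda(\eps)=0 .
\]
\end{enumerate}
\end{theorem}

\begin{remark}\leavevmode
\begin{itemize}
\item Free spins show that (A3) cannot be dropped. Neither can the sign condition in (A2): the kagome antiferromagnet has positive residual entropy at its saturation field \cite{ZT}.
\item Part (b) is a subvolume law for the entropy of a box in the ground state. It applies to gapless models that are not frustration-free.
\item The proof uses compactness and gives no rate. In particular, we do not obtain the power laws predicted by spin-wave theory. Fermions, bosons without a hard core and non-periodic couplings are not covered.
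\end{itemize}
\end{remark}

\subsection{Organization of the article and strategy of proof}

We take $S=\frac12$ in Sections \ref{sec:field}--\ref{sec:entropy}. Section \ref{sec:field} shows that a large $\kappa$ makes Lee--Yang transfer operators almost of rank one. It then selects a ground state $\omega$ by means of a small $\kappa$, in the manner of Bogoliubov's quasi-averages \cite{Bog}. In Section \ref{sec:ergodic} we prove that $\omega$ is ergodic in time.

Section \ref{sec:entropy} contains the main argument. The entropy of $\omega$ is at most the information that the spins in a box carry about the spins outside. We construct a Markov process which retains this information. A large field would force the process to forget it, but would also favor states of higher magnetization. We cancel this bias by conditioning on a sparse random record of the trajectory. Such conditioning preserves the Lee--Yang property, and by ergodicity the record reveals almost nothing about the outside. Hence there was no information to begin with.

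Theorem \ref{thm:main} is deduced in Section \ref{sec:proof}. Appendix \ref{app} recalls the proofs of the classical Lee--Yang facts that we need.

\section{The pressure in an infinitesimal field}\label{sec:field}

We write $X_x,Y_x,Z_x$ for the Pauli matrices, so that $M=\sum_xX_x$. Matrix elements $A(\sigma,\tau)$ refer to the eigenbasis of the $Z_x$, labeled by $\sigma\in\{\pm1\}^\Lambda$. Functions of $\sigma$ are identified with diagonal operators. If $\sigma^x$ and $\sigma^{xy}$ denote $\sigma$ with one or two spins flipped, the off-diagonal entries of $-H_\Lambda$ are
\begin{equation}\label{eq:offdiag}
 -H_\Lambda(\sigma,\sigma^x)=\tfrac12b_x\ge0,\qquad
 -H_\Lambda(\sigma,\sigma^{xy})=\tfrac14\big(J^1_{xy}-\sigma_x\sigma_yJ^2_{xy}\big)\ge0 .
\end{equation}
In particular, $e^{-tH_\Lambda+\kappa M}$ has nonnegative entries for $t,\kappa\geq0$, and they are nondecreasing in $\kappa$.

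\subsection{Lee--Yang operators}

Let $|\pm\rangle=2^{-1/2}(|{\uparrow}\rangle\pm|{\downarrow}\rangle)$. For an operator $A$ on $\Lambda$ define
\[
 P_A(z,w)=\langle\Psi_{\bar z},A\Psi_w\rangle,\qquad \Psi_w=\bigotimes_{x\in\Lambda}\big(|+\rangle+w_x|-\rangle\big).
\]
This polynomial is affine in each variable, and $P_A(\sigma,\tau)=2^NA(\sigma,\tau)$. Let $\cL$ consist of $0$ and of all $A$ such that $P_A$ has no zero in $\D^{2N}$. We put $\cN=\frac12(N-M)$, so that $e^{\theta M}=e^{\theta N}q^{\cN}$ with $q=e^{-2\theta}$. The next lemma goes back to \cite{Asa,SF}; see also \cite{WBGL}.

\begin{lemma}\label{lem:LY}\leavevmode
\begin{enumerate}[label=(\alph*)]
\item $\cL$ is closed under limits, products and tensor products. If $A,B\in\cL\setminus\{0\}$ and $q\in\D$, then $Aq^{\cN}B\in\cL\setminus\{0\}$ and $\Tr[Aq^\cN]\ne0$.
\item $\cL$ contains the one-site operators
\[
\begin{gathered}
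 1+aX\quad(\Re a\ge0),\qquad 1+cZ\quad(-1\le c\le1),\\
 1+aX+cY\ \text{ and }\ 1+aX+cZ\quad(c\in\mathbb C,\ |c|\le a\le1).
\end{gathered}
\]
\item Under (A2), $e^{-tH_\Lambda+zM}\in\cL$ for $t\ge0$ and $\Re z\ge0$.
\end{enumerate}
\end{lemma}

The Schwarz lemma was used in \cite{BGLW} to turn the Lee--Yang property into a spectral gap. We need an entrywise bound, valid for products of different operators. Let $\chi(h)=8\artanh(e^{-2h})$.

\begin{lemma}\label{lem:cross}
Let $A_0,\dots,A_n\in\cL$, $h>0$, $\theta=h/n$ and $K=A_0e^{\theta M}A_1\cdots e^{\theta M}A_n$. Then for all configurations
\begin{equation}\label{eq:cross}
 |K(\sigma,\tau)K(\sigma',\tau')|\le e^{\chi(h)N}\,|K(\sigma,\tau')K(\sigma',\tau)| .
\end{equation}
\end{lemma}

\begin{proof}
We may assume that no $A_k$ vanishes. Let $G(z,w;q)$ be the polynomial of $A_0q_1^\cN A_1\cdots q_n^\cN A_n$. By Lemma \ref{lem:LY}(a) it has no zero in $\D^{2N+n}$, so it has a holomorphic logarithm there. For $z,z',w,w'\in\D^N$ put
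\[
 \Phi(q)=\ln G(z,w;q)-\ln G(z',w;q)+\ln G(z',w';q)-\ln G(z,w';q).
\]
Along a segment on which it does not vanish, an affine function changes its argument by less than $\pi$. Moving from $z$ to $z'$ one coordinate at a time gives $|\Im\Phi|<2\pi N$. Hence $\tanh(\Phi/(8N))$ maps $\D^n$ into $\D$.

If some $q_k=0$, then $q_k^\cN$ has rank one. In that case $G$ is a function of $z$ times a function of $w$, and $\Phi=0$. The Schwarz lemma, applied in each variable, yields $|\tanh(\Phi/(8N))|\le\prod_k|q_k|$. For $q_k=e^{-2\theta}$ this gives $|\Phi|\le\chi(h)N$. Now let $z,z',w,w'$ tend to $\sigma,\sigma',\tau,\tau'$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:phi} and selection of a ground state}

\begin{proof}[Proof of Proposition \ref{prop:phi}]
This argument works for every $S$. The function $\phi_\beta(\kappa)$ decreases in $\beta$ and dominates the maximum in \eqref{eq:phi}. Since $s$ and $m$ are bounded, a maximizer of \eqref{eq:var} has $e-e_0=O(1/\beta)$, so its limit points $\omega$ lie in $\cG$. Upper semicontinuity gives $\lim_\beta\phi_\beta(\kappa)\le s(\omega)+\kappa m(\omega)$.
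\end{proof}

\begin{lemma}\label{lem:analytic}
The function $\phi$ is nondecreasing, and it is real analytic on $(0,\infty)$. If $s_0>0$, then $\phi'(\kappa)>0$ for every $\kappa>0$.
\end{lemma}

\begin{proof}
Monotonicity follows from \eqref{eq:offdiag}. By Lemma \ref{lem:LY} and Hurwitz's theorem, $\Tr e^{-\beta H_\Lambda+zM}$ has no zero with $\Re z>0$. Its logarithm divided by $N$ has real part at most $\ln2-\beta E_\Lambda/N+\Re z$. We apply Vitali's theorem to the exponential of this function, first as $\Lambda$ grows and then, after adding $\beta e_0$, as $\beta\to\infty$. This proves analyticity.

Suppose that $\phi'$ vanishes somewhere. As $\phi$ is convex, nondecreasing and analytic, it is then constant. By \eqref{eq:phi}, $m\le0$ on $\cG$. The Trotter formula shows that $K=e^{-\beta H_\Lambda+\kappa M}$ satisfies \eqref{eq:cross} with $h=\kappa$. Setting $\tau=\sigma$ and $\tau'=\sigma'$ and summing, we find
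\[
 (\Tr K)^2\le e^{\chi(\kappa)N}\Tr K^2\le e^{\chi(\kappa)N}\|K\|\Tr K .
\]
Therefore $\phi_\beta(\kappa)\le\chi(\kappa)+\max_\omega[\kappa m(\omega)-\beta(e(\omega)-e_0)]$. As $\beta\to\infty$ the maximum tends to $\kappa\max_\cG m\le0$. Hence $s_0=\phi(\kappa)\le\chi(\kappa)$ for all $\kappa$, and $s_0=0$.
\end{proof}

For Sections \ref{sec:ergodic} and \ref{sec:entropy} we fix $\kappa>0$ with $\phi'(\kappa)>0$. Let $H^{\rm per}_\Lambda$ be the Hamiltonian with periodized couplings, which still satisfy (A2). We choose $\beta_j\to\infty$ and rapidly growing boxes such that the Gibbs states of
\[
 H_j=H^{\rm per}_{\Lambda_{L_j}}-\kappa\beta_j^{-1}M
\]
at inverse temperature $\beta_j$ converge to a limit point $\omega$ of maximizers of \eqref{eq:var}. We call $\omega$ the \emph{selected state}. It maximizes \eqref{eq:phi}. Since $\phi$ is differentiable at $\kappa$,
\begin{equation}\label{eq:slope}
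 \text{every maximizer of \eqref{eq:phi} has }m=\phi'(\kappa)>0 .
\end{equation}
The restriction of $\omega$ to diagonal operators is a probability measure $p$ on $\Sigma=\{\pm1\}^{\mathbb L}$. For finite $B$ we write $p_B$ for its marginal on $B$, and $p^B_\eta$ for the conditional law of $\sigma_B$ given $\sigma_{B^c}=\eta$.

\section{Ergodicity of the selected state}\label{sec:ergodic}

This section is devoted to the following statement.

\begin{proposition}[Ergodicity in time]\label{prop:ergodic}\leavevmode
\begin{enumerate}[label=(\alph*)]
\item For every finite $B$ and almost every $\eta$, the measure $p_\eta^B$ is strictly positive.
\item If $f$ is real, local and diagonal, and $f_t=t^{-1}\int_0^t\alpha_u(f)\,du$, then
\[
 \lim_{t\to\infty}\omega\big((f_t-p(f))^2\big)=0 .
\]
\end{enumerate}
\end{proposition}

We work in the GNS representation of $\omega$, with cyclic vector $\Omega$. Let $T=e^{-H_\omega}$, and let $P_0$ be the projection onto $\ker H_\omega$.

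\subsection{Correlation functions in imaginary time}

For local operators $A_i$ and $t_i\ge0$ we have
\begin{equation}\label{eq:green}
 \langle\Omega,A_0T^{t_1}A_1\cdots T^{t_k}A_k\Omega\rangle
 =\lim_{j\to\infty}\frac{\Tr\big[A_0e^{-t_1H_j}A_1\cdots e^{-t_kH_j}A_ke^{-(\beta_j-\sum t_i)H_j}\big]}{\Tr e^{-\beta_jH_j}} .
\end{equation}
Indeed, this holds for imaginary $t_i$, because the dynamics of $H_j$ converges to $\alpha_t$ in norm on local operators. By H\"older's inequality, the quotient is bounded by $\prod\|A_i\|$ when $\Re t_i\ge0$ and $\sum\Re t_i\le\beta_j$. Uniformly bounded holomorphic functions on a strip that converge on one boundary line converge inside. Applying this to each $t_i$ in turn gives \eqref{eq:green}.

We draw two consequences. First, \eqref{eq:green} is nonnegative if the $A_i$ are nonnegative and diagonal. Hence there is a stationary process $(\sigma(t))_{t\in\Z}$ with values in $\Sigma$ such that
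\begin{equation}\label{eq:process}
 \E\prod_{i=0}^kf_i(\sigma(i))=\langle\Omega,f_0Tf_1\cdots Tf_k\Omega\rangle
\end{equation}
for local diagonal $f_i$. This is the usual construction for stochastically positive systems; compare \cite{KL}.

Second, call a holomorphic function on a domain \emph{stable} if it has no zeros or vanishes identically. By Hurwitz's theorem, stability survives locally uniform limits. This gives:
\begin{enumerate}[label=(Z)]
\item If the $A_i(z)\in\cL\setminus\{0\}$ act on a fixed finite set and are holomorphic in $z$, then \eqref{eq:green} is a stable function of $z$. The same holds if some of the $T^{t_i}$ are replaced by $P_0$.
\end{enumerate}
To see it, insert $q^\cN$ after every factor in the trace and use Lemma \ref{lem:LY}. Then let $q\to1$, $j\to\infty$ and, where required, $t_i\to\infty$.

\begin{lemma}\label{lem:laplace}
Let $\zeta$ be a bounded real random variable, and let $\zeta_*$ be the midpoint between its essential infimum and supremum.
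\begin{enumerate}[label=(\alph*)]
\item If $\E e^{z\zeta}\neq0$ for $\Re z>0$, then $\E\zeta\ge\zeta_*$.
\item If $\E e^{z\zeta}\neq0$ for all $z\in\mathbb C$, then $\zeta$ is constant.
\end{enumerate}
\end{lemma}

\begin{proof}
The factorization theorem for entire functions of Cartwright class \cite[Lecture 17]{Lev} gives
\[
 \E e^{z\zeta}=e^{z\zeta_*}\lim_{R\to\infty}\prod_{|z_j|<R}(1-z/z_j),
\]
where the $z_j$ are the zeros. Part (b) is immediate. For (a), differentiate at $z=0$ and use $\Re(1/z_j)\le0$.
\end{proof}

\subsection{The algebra generated by the diagonal operators}

Let $\cM$ be the von Neumann algebra generated by $T$ and the local diagonal operators.

\begin{lemma}\label{lem:algebra}
$\cM$ contains all local operators.
\end{lemma}

\begin{proof}
For local $A$, the averages of its translates by $2v$, $v\in\{-L,\dots,L\}^d$, converge strongly to a central element $\overline A$. This follows from the mean ergodic theorem and the commutativity of distant translates. Let $\overline M$ be the sum of the $\overline{X_y}$ over $y\in\{0,1\}^d\times\{1,\dots,r\}$. It is invariant under all translations.

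If $\overline M$ were not a scalar, one of its spectral projections would split $\omega$ into two translation-invariant states with different values of $m$. By affinity both would maximize \eqref{eq:phi}, contradicting \eqref{eq:slope}. So $\overline M$ is a scalar.

Let $A$ be $X_x$ or $Y_x$. By Lemma \ref{lem:LY}(b) and (Z), the function $z\mapsto\langle\Omega,\exp(a\overline M+z\overline A)\Omega\rangle$ has no zero in $|z|<a$. As $a$ is arbitrary, Lemma \ref{lem:laplace}(b) gives $\overline A=\omega(A)$. The Gibbs states of $H_j$ are real, so $\omega(Y_x)=0$. Thus $c_x^\pm=\frac12(X_x\pm iY_x)$ satisfy
\begin{equation}\label{eq:average}
 \overline{c_x^-}=\tfrac12\omega(X_x).
\end{equation}

The algebra $\cM$ contains $\alpha_t(Z_x)$, hence $[H,Z_x]$, hence $[[H,Z_x],Z_y]$. For $x\neq y$ this double commutator involves only the bond $\{x,y\}$. Multiply it by diagonal projections and use \eqref{eq:offdiag}. For each edge in (A3) we obtain a sign $\epsilon$, depending only on the couplings of the edge, such that
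\begin{equation}\label{eq:pair}
 c_x^sc_y^{\epsilon s}\in\cM\qquad\text{for }s=\pm .
\end{equation}
For distinct $x,y,z$ we have $[c_x^sc_y^{s'},c_y^{-s'}c_z^{s''}]=s'c_x^sZ_yc_z^{s''}$, and $Z_y^2=1$. So if \eqref{eq:pair} holds for $(x,y)$ with sign $\epsilon$ and for $(y,z)$ with sign $\epsilon'$, it holds for $(x,z)$ with sign $-\epsilon\epsilon'$.

Let $v\ne0$. By (A3), \eqref{eq:pair} holds for $(x,x+v)$ with some sign. Translating the connecting path, we get the same sign for $(x+v,x+2v)$. Hence $c_x^+c_{x+2v}^-\in\cM$. Averaging over $v$ and using \eqref{eq:average} gives $\omega(X_x)c_x^+\in\cM$. By \eqref{eq:slope}, $\omega(X_x)\ne0$ for some $x$, and for this site $c_x^\pm\in\cM$. Finally, $[c_x^{-s},c_x^sc_y^{\epsilon s}]=-sZ_xc_y^{\epsilon s}$ carries this property to every other site $y$.
\end{proof}

\subsection{The zero-energy subspace and proof of Proposition \ref{prop:ergodic}}

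A \emph{word} is an operator $w=f_0Tf_1\cdots Tf_k$ in which every $f_i$ is the indicator that finitely many spins take prescribed values. By \eqref{eq:process} it corresponds to a cylinder event $E_w$ of the process. The span of the words is a weakly dense $*$-subalgebra of $\cM$. By Lemma \ref{lem:algebra}, the vectors $w\Omega$ span a dense subspace.

\begin{proof}[Proof of Proposition \ref{prop:ergodic}(a)]
For diagonal $f\ge0$, \eqref{eq:process} gives $\langle w\Omega,fw\Omega\rangle\le p(f)$. Hence the spectral measure of $w\Omega$ for the diagonal algebra is absolutely continuous with respect to $p$. By density, the same is true for every vector. The spectral measure of $\prod_{x\in A}X_x\Omega$ is the image of $p$ under flipping the spins in $A$. So $p$ is quasi-invariant under finite flips, which is equivalent to (a).
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:ergodic}(b)]
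By the mean ergodic theorem it suffices to show that $P_0f\Omega=p(f)\Omega$.

\textbf{Step 1: The compressed algebra is abelian.} Let $\cI$ be the $\sigma$-algebra of events invariant under time shifts, and let $\widehat w=\bP(E_w\mid\cI)$. Apply \eqref{eq:process} to $w_1T^{t_1}w_2\cdots T^{t_{k-1}}w_k$ and take Ces\`aro limits in $t_{k-1},\dots,t_1$, in this order. We get
\begin{equation}\label{eq:words}
 \langle\Omega,w_1P_0w_2\cdots P_0w_k\Omega\rangle=\E[\widehat w_1\cdots\widehat w_k].
\end{equation}
In particular $\|P_0(w-w^*)\Omega\|^2=-\E(\widehat w-\widehat{w^*})^2$, so that $\widehat{w^*}=\widehat w$. Therefore $P_0w\Omega\mapsto\widehat w$ extends to a unitary map from $\ker H_\omega$ onto $L^2(\cI)$. By \eqref{eq:words} with $k=3$, it turns $P_0wP_0$ into multiplication by $\widehat w$. Taking weak limits, we see that for every $A\in\cM$ the operator $P_0AP_0$ is multiplication by a bounded function $\widehat A$. This function is real if $A=A^*$.

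\textbf{Step 2: $\zeta=\widehat{X_x}$ is constant.} In a word, replace the factors $\frac12(1\pm Z_y)$ by $\frac12(1\pm cZ_y)$ with $0<c<1$. The resulting operator $w^c$ has $\widehat{w^c}$ bounded below by a positive constant. Let $g$ be a finite product of such functions. By (Z),
\[
 \E[ge^{z\zeta}]=\lim_{n\to\infty}\E[g(1+z\zeta/n)^n]
\]
has no zero with $\Re z>0$. The weight $g$ does not change the essential range of $\zeta$, so Lemma \ref{lem:laplace}(a) gives $\E[g(\zeta-\zeta_*)]\ge0$. Letting $c\to1$, we obtain this inequality for every finite product $g$ of functions $\widehat w$.

Let $w_1,\dots,w_l$ be the words that prescribe all spins in a finite space-time window. The vector $(\widehat w_1,\dots,\widehat w_l)$ takes values in a simplex. By Bernstein's approximation, a nonnegative continuous function on the simplex is a uniform limit of polynomials with nonnegative coefficients. Hence $\E[\zeta\mid\widehat w_1,\dots,\widehat w_l]\ge\zeta_*$. As the window grows, these $\sigma$-algebras increase to $\cI$ up to null sets. Thus $\zeta\ge\zeta_*$ almost surely, which forces $\zeta$ to be constant.

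\textbf{Step 3: Induction.} We claim that $\widehat W$ is constant for
\[
 W=\prod_{x\in A}X_x\prod_{x\in B}Z_x
\]
with $A,B$ finite and disjoint. We use induction on $k=|A|+|B|$ and, for fixed $k$, on $|B|$. Step 2 treats the case $k=1$, $B=\emptyset$.

For $x\in A\cup B$ let $v_x(z)$ be a linear combination of $X_x$ and $Z_x$, holomorphic in $z$. Suppose that $1+\eps v_x(z)\in\cL$ for small $\eps>0$. Put $V=\prod v_x$ and $G_\eps=\prod(1+\eps v_x)$. By the induction hypothesis, $\widehat G_\eps=c_\eps(z)+\eps^k\widehat V$, where $c_\eps$ is deterministic and tends to $1$. With $\eps=n^{-1/k}$ we conclude from (Z) that
\[
 \E e^{\widehat V}=\lim_{n\to\infty}c_\eps^{-n}\,\E\big[(\widehat G_\eps)^n\big]
\]
is stable. We make two choices of the $v_x$, both permitted by Lemma \ref{lem:LY}(b).

If $B=\emptyset$ and $k\ge2$, take $v_x=zX_x$ with $\Re z>0$ at two sites, and $v_x=X_x$ at the others. Then $\widehat V=z^2\widehat W$. So the Laplace transform of $\widehat W$ has no zero off the negative real axis. It has no real zeros either, since $\widehat W$ is real.

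If $B\ne\emptyset$, take $v_x=aX_x+zZ_x$ with $|z|<a$ at one site of $B$. Take $v_x=X_x+Z_x$ on the rest of $B$, and $v_x=X_x$ on $A$. Monomials with fewer factors $Z$ are constant by induction. Hence $\widehat V$ equals $z\widehat W$ plus a deterministic term, and $a$ is arbitrary.

In both cases Lemma \ref{lem:laplace}(b) shows that $\widehat W$ is constant. Taking $A=\emptyset$ finishes the proof.
\end{proof}

\section{Bounds for the entropy of the selected state}\label{sec:entropy}

We now prove the central estimate of the paper.

\begin{proposition}[Entropy of the selected state]\label{prop:entropy}
With $\sigma$ distributed according to $p$,
\begin{equation}\label{eq:entropy}
 s(\omega)\le\liminf_\Lambda\frac1N\sI(\sigma_\Lambda:\sigma_{\Lambda^c})
 \qquad\text{and}\qquad
 \lim_\Lambda\frac1N\sI(\sigma_\Lambda:\sigma_{\Lambda^c})=0 .
\end{equation}
\end{proposition}

The two statements are proved in Sections \ref{ssec:conditional} and \ref{ssec:conclusion}. For a probability measure $\nu$ on $\{\pm1\}^\Lambda$ we write $\langle A\rangle_\nu=\langle\sqrt\nu,A\sqrt\nu\rangle$. If $\nu_V$ is the conditional law of a random configuration given a random variable $V$, we write $\langle A\mid V\rangle=\E\langle A\rangle_{\nu_V}$. Finally, $\Delta_B$ denotes the map that deletes all entries $A(\sigma,\tau)$ with $\sigma_B\ne\tau_B$.

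\subsection{Conditional density matrices}\label{ssec:conditional}

Let $\omega'$ be a state whose restriction to diagonal operators is $p$, and let $B$ be finite. The Radon--Nikodym theorem provides density matrices $\rho^B_\eta$ with diagonal $p^B_\eta$ such that
\[
 \omega'(Af)=\E\big[\Tr(A\rho_\eta^B)f(\eta)\big]
\]
for $A$ acting on $B$ and $f$ diagonal on $B^c$. Let $\sim$ be the equivalence relation on $\{\pm1\}^B$ generated by the pairs $\sigma\ne\tau$ with $H_B(\sigma,\tau)<0$. Let $n_B$ be the number of its classes.

\begin{lemma}\label{lem:PF}
If $\omega'\in\cG$, then almost surely $\rho^B_\eta(\sigma,\tau)=\sqrt{p^B_\eta(\sigma)p^B_\eta(\tau)}$ whenever $\sigma\sim\tau$. In particular $\rho_\eta^B$ has rank at most $n_B$. For boxes we have $\ln n_\Lambda=o(N)$ and
\begin{equation}\label{eq:energy}
 \E\langle H_\Lambda\rangle_{p^\Lambda_\eta}=e_0N+o(N)=E_\Lambda+o(N).
\end{equation}
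\end{lemma}

\begin{proof}
For a site or pair $\mathfrak b\subset B$, let $h_{\mathfrak b}$ be the part of $H_B$ that flips exactly the spins in $\mathfrak b$. Its entries are nonpositive. Since $|\rho^B_\eta(\sigma,\tau)|^2\le p^B_\eta(\sigma)p^B_\eta(\tau)$, we have
\[
 d_{\mathfrak b}:=\E\big[\Tr(h_{\mathfrak b}\rho^B_\eta)-\langle h_{\mathfrak b}\rangle_{p^B_\eta}\big]\ge0 .
\]
Conditioning on the spins in $B\setminus\mathfrak b$ shows that $d_{\mathfrak b}$ does not depend on $B$. It is translation invariant, and
\[
 \sum_{\mathfrak b\subset\Lambda}d_{\mathfrak b}=\omega'(H_\Lambda)-\E\langle H_\Lambda\rangle_{p^\Lambda_\eta}\le\omega'(H_\Lambda)-E_\Lambda=o(N).
\]
Hence all $d_{\mathfrak b}$ vanish, and \eqref{eq:energy} follows. By Proposition \ref{prop:ergodic}(a) we can write
\[
 \rho^B_\eta(\sigma,\tau)=\sqrt{p^B_\eta(\sigma)p^B_\eta(\tau)}\,\langle u_\sigma,u_\tau\rangle
\]
with unit vectors $u_\sigma$. The vanishing of the $d_{\mathfrak b}$ says that $u_\sigma$ is constant on each class.

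To bound $n_\Lambda$, choose a spanning tree in each component $Q$ of the graph (A3) restricted to $\Lambda$. By \eqref{eq:offdiag}, each edge allows us to flip two opposite spins or two equal spins. After reversing the labels at suitable sites, every tree edge allows the exchange of its two spins. Thus $n_\Lambda\le\prod_Q(|Q|+1)$. For each fixed $k$, all but $o(N)$ sites lie in components with at least $k$ sites. Hence $\ln n_\Lambda=o(N)$.
\end{proof}

\begin{proof}[Proof of the first statement in \eqref{eq:entropy}]
Let $\rho$ be the density matrix of $\omega$ in $\Lambda$. Cover all but $o(N)$ sites of $\Lambda$ by disjoint translates $B_1,B_2,\dots$ of a fixed box $B$, and apply the maps $\Delta_{B_i}$ one after another. At step $i$ the entropy of the current state $\rho'$ increases by the relative entropy $D(\rho'\|\Delta_{B_i}\rho')$. By monotonicity of the relative entropy under $\Delta_{\Lambda\setminus B_i}$,
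\begin{align*}
 \sS(\sigma_\Lambda)-\sS(\rho)&\ge\sum_iD\big(\Delta_{\Lambda\setminus B_i}\rho\,\big\|\,\Delta_\Lambda\rho\big)\\
 &=\sum_i\Big[\sS(\sigma_{B_i}\mid\sigma_{\Lambda\setminus B_i})-\E\,\sS\big(\E[\rho^{B_i}_\eta\mid\sigma_{\Lambda\setminus B_i}]\big)\Big].
\end{align*}
As the distance from $B_i$ to $\Lambda^c$ grows, martingale convergence shows that the bracket tends to $\sS(\sigma_B\mid\sigma_{B^c})-\E\,\sS(\rho^B_\eta)$. The last entropy is at most $\ln n_B$. Using also $\sS(\sigma_\Lambda)\le\sum_i\sS(\sigma_{B_i})+o(N)$, we obtain
\[
 |B|\,s(\omega)\le\sI(\sigma_B:\sigma_{B^c})+\ln n_B .
\]
It remains to let $B$ grow.
\end{proof}

\subsection{Information at low energy}

Fix $\ell\in\mathbb N$. For $x=(v,i)\in\mathbb L$ define the window $W_x=\Lambda_\ell+v$, and let $\Lambda^\circ=\{x:W_x\subset\Lambda\}$. The next lemma says that information which costs no energy cannot be seen in a typical window.

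\begin{lemma}\label{lem:rigid}
For every $\eps>0$ there is $\delta>0$ such that the following holds for all large $\Lambda$. If $\sigma$ has law $p_\Lambda$ and $V$ is a random variable with $\langle H_\Lambda\mid V\rangle\le(e_0+\delta)N$, then
\[
 \sum_{x\in\Lambda^\circ}\sI(\sigma_{W_x}:V)\le\eps N .
\]
\end{lemma}

\begin{proof}
Otherwise there are counterexamples with $\delta\to0$ and $N\to\infty$. Extend the vector state $\sqrt{\nu_V}$ by the tracial state outside $\Lambda$, and translate a uniformly chosen unit cell of $\Lambda$ to the origin. Along a subsequence, the law of this random state converges to a probability measure $\mathbb Q$ on the compact set of all states. Its barycenter $\widetilde\omega$ is translation invariant, has diagonal $p$, and satisfies $e(\widetilde\omega)\le e_0$. So $\widetilde\omega\in\cG$.

Let $f$ be real, local and diagonal. For large $B$, the operators $e^{itH_B}fe^{-itH_B}$ and their products have entries only between equivalent configurations. By Lemma \ref{lem:PF}, $\widetilde\omega$ and $\omega$ agree on them. Letting $B$ grow, we see that they agree on $f_t$ and $f_t^2$.

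Ground states form a closed face. Hence $\mathbb Q$-almost every state $\omega'$ is a ground state, and so $\omega'(f)=\omega'(f_t)$. Therefore
\[
 \int\big(\omega'(f)-p(f)\big)^2\,d\mathbb Q\le\widetilde\omega\big((f_t-p(f))^2\big)=\omega\big((f_t-p(f))^2\big),
\]
which tends to zero by Proposition \ref{prop:ergodic}(b). Thus almost every $\omega'$ has diagonal $p$. But $\sI(\sigma_{W_x}:V)=\sS(\sigma_{W_x})-\E\,\sS(\nu_V|_{W_x})$, and the entropy of the diagonal in a fixed window is a continuous function of the state. So $N^{-1}\sum_x\sI(\sigma_{W_x}:V)\to0$, a contradiction.
\end{proof}

\subsection{The trial process}

Let $G$ be a real symmetric matrix with nonnegative off-diagonal entries, and let $\nu>0$ be a probability measure. Denote by $P_t^{G,\nu}$ the Markov semigroup with jump rates $G(\sigma,\tau)\sqrt{\nu(\tau)/\nu(\sigma)}$. It is reversible for $\nu$. Part (a) of the next lemma is the lower bound in the Donsker--Varadhan principle \cite{DV}. Part (b) is the entropy production bound familiar from \cite{Hol}.

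\begin{lemma}\label{lem:DV}
Write $P_t=P_t^{G,\nu}$, and let $(\sigma,\tau)$ have law $\nu(\sigma)P_t(\sigma,\tau)$. Then
\begin{enumerate}[label=(\alph*)]
\item $\E\ln\big[e^{tG}(\sigma,\tau)/P_t(\sigma,\tau)\big]\ge t\langle G\rangle_\nu$;
\item $\int_0^\infty\big[\langle G\rangle_\nu-\E\langle G\rangle_{P_t(\sigma,\cdot)}\big]dt\le\frac14\sS(\nu)$, and the integrand is nonnegative.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\psi=\sqrt\nu$ and $U=G\psi/\psi$. The generator of $P_t$ is $\psi^{-1}G\psi-U$, and $\nu(U)=\langle G\rangle_\nu$. By the Feynman--Kac formula, the quotient in (a) equals $\psi(\sigma)/\psi(\tau)$ times the expectation of $\exp\int_0^tU$ given the endpoints. Jensen's inequality and stationarity give (a).

Let $\mathcal D$ be the Dirichlet form of $P_t$, and let $g_t=P_t(\sigma,\cdot)/\nu$. Then
\[
 \langle G\rangle_{g_t\nu}=\nu(Ug_t)-\mathcal D(\sqrt{g_t},\sqrt{g_t})\qquad\text{and}\qquad\E g_t=1 .
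\]
So the integrand in (b) equals $\E\mathcal D(\sqrt{g_t},\sqrt{g_t})$. Now integrate the inequality
\[
 -\frac{d}{dt}\nu(g_t\ln g_t)=\mathcal D(g_t,\ln g_t)\ge4\mathcal D(\sqrt{g_t},\sqrt{g_t})
\]
and use $\E\,\nu(g_0\ln g_0)=\sS(\nu)$.
\end{proof}

We next define a diagonal function that dominates the field. Let
\[
 F_x(\sigma)=\sqrt{p_{W_x}(\sigma^x)/p_{W_x}(\sigma)} .
\]
Since $F_x(\sigma^x)=1/F_x(\sigma)$, a computation with $2\times2$ matrices gives the operator inequality
\begin{equation}\label{eq:FX}
 X_x\le F_x .
\end{equation}
Let $\pi_x$ be the conditional probability of $\sigma_x=1$ given all other spins, and put $a_x=2\E\sqrt{\pi_x(1-\pi_x)}$. With $\eta=\sigma_{\Lambda^c}$ we have $\langle X_x\mid\eta\rangle=a_x$ for all $x\in\Lambda$. The expectation $p(F_x)$ is given by the same formula as $a_x$, conditioning only on $W_x\setminus\{x\}$. By martingale convergence and periodicity,
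\begin{equation}\label{eq:deltal}
 \delta_\ell:=\max_x|p(F_x)-a_x|\to0\qquad\text{as }\ell\to\infty .
\end{equation}

Choose $h>0$, $\lambda\ge2h\max_x\|F_x\|$ and an integer $n\ge\lambda$. Put $\theta=h/n$ and $\gamma=\lambda/n$. A time $u\in(0,n]$ will be fixed in the proof of Lemma \ref{lem:record}. We abbreviate $H=H_\Lambda$ and construct the following process.
\begin{itemize}
\item Draw $(\sigma_0,\eta)\in\{\pm1\}^\Lambda\times\{\pm1\}^{\Lambda^c}$ according to $p$, and let $\nu=p^\Lambda_\eta$.
\item For $k=1,\dots,n$, draw $\tau_k$ from $P_u^{-H,\nu}(\sigma_{k-1},\cdot)$ and then $\sigma_k$ from $P_\theta^{M,\nu}(\tau_k,\cdot)$.
\item Independently of all this, put each $x\in\Lambda^\circ$ into a set $O_k$ with probability $\gamma$, independently for different $(k,x)$. Record $\xi_k=(\tau_k|_{W_x})_{x\in O_k}$.
\end{itemize}
Given $\eta$, all $\sigma_k$ and $\tau_k$ have law $\nu$. We write $O=(O_k)$ and $\xi=(\xi_k)$, and call $R=(O,\xi)$ the \emph{record}. Revealing a sparse random set of variables is a known device in statistical inference \cite{Mon}. Here it imitates the perturbation $\sum_xF_x$, which need not preserve the Lee--Yang property.

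Let $D_k$ be the projection onto the configurations compatible with $(O_k,\xi_k)$. It is a product of operators $\frac12(1\pm Z_y)$, so $D_k\in\cL$. Hence Lemma \ref{lem:cross} applies to
\[
 K_R=\big(e^{-uH}D_1e^{\theta M}\big)\cdots\big(e^{-uH}D_ne^{\theta M}\big).
\]

\subsection{Lower and upper bounds for the transfer operator}

\begin{lemma}[Lower bound]\label{lem:lower}
We have
\[
 \E\ln K_R(\sigma_0,\sigma_n)+\sS(\xi\mid\sigma_0,O)+\sS(\sigma_n\mid R,\eta)\ge h\sum_{x\in\Lambda}a_x-nu\langle H\mid\eta\rangle .
\]
\end{lemma}

\begin{proof}
Give a trajectory the weight $\prod_ke^{-uH}(\sigma_{k-1},\tau_k)e^{\theta M}(\tau_k,\sigma_k)$. Divide the weight by the probability of the trajectory given $(\sigma_0,\eta)$. By Lemma \ref{lem:DV}(a), the expected logarithm of this ratio is at least $h\langle M\mid\eta\rangle-nu\langle H\mid\eta\rangle$, which is the right side of the claim.

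The weights of all trajectories compatible with $(\sigma_0,R,\sigma_n)$ add up to $K_R(\sigma_0,\sigma_n)$. By Jensen's inequality, conditionally on $(\eta,\sigma_0,R,\sigma_n)$, the same expected logarithm is at most
\[
 \E\ln K_R(\sigma_0,\sigma_n)+\sS(\xi,\sigma_n\mid\sigma_0,\eta,O).
\]
The chain rule and the monotonicity of conditional entropy complete the proof.
\end{proof}

\begin{lemma}[Upper bound]\label{lem:upper}
We have
\begin{multline*}
 \E\ln K_R(\sigma_0,\sigma_n)+\sS(\xi\mid\sigma_0,O)+\sS(\sigma_n\mid R)\\
 \le h\sum_{x\in\Lambda^\circ}p(F_x)-nuE_\Lambda+\Big(\frac{\chi(h)}2+\frac{C_\ell h^2}{\lambda}\Big)N+h|\Lambda\setminus\Lambda^\circ| ,
\end{multline*}
where $C_\ell$ does not depend on $h,\lambda,n$ or $u$.
\end{lemma}

\begin{proof}
Let $(\sigma_0',\sigma_n')$ be a conditionally independent copy of $(\sigma_0,\sigma_n)$ given $R$. Taking logarithms and expectations in \eqref{eq:cross} gives
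\begin{equation}\label{eq:resample}
 \E\ln K_R(\sigma_0,\sigma_n)\le\E\ln K_R(\sigma_0,\sigma_n')+\tfrac12\chi(h)N .
\end{equation}
Define a positive function of the record and a diagonal operator by
\[
 g(R)=\prod_{k=1}^n\prod_{x\in O_k}\Big(1-\frac h\lambda F_x(\tau_k)\Big),\qquad \Pi=\prod_{x\in\Lambda^\circ}(1-\theta F_x).
\]
Because $\gamma h/\lambda=\theta$, summing over all records gives the exact identity
\[
 \sum_R\bP(O)g(R)K_R=\big(e^{-uH}\Pi e^{\theta M}\big)^n .
\]
Consequently the nonnegative weights
\[
 a(\sigma,R,\sigma')=\sqrt{p_\Lambda(\sigma)}\;\bP(O)g(R)K_R(\sigma,\sigma')\sqrt{p_\Lambda(\sigma')}
\]
satisfy $\ln\sum a\le-nuE_\Lambda+n\ln\|\Pi e^{\theta M}\|$.

By Jensen's inequality, $\E\ln a(\sigma_0,R,\sigma_n')+\sS(\sigma_0,R,\sigma_n')\le\ln\sum a$. Both $\sigma_0$ and $\sigma_n'$ have law $p_\Lambda$, and
\[
 \sS(\sigma_0,R,\sigma_n')=\sS(p_\Lambda)+\sS(O)+\sS(\xi\mid\sigma_0,O)+\sS(\sigma_n\mid R).
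\]
The first two entropies cancel against the corresponding terms in $\E\ln a$. We are left with
\begin{multline}\label{eq:gibbs}
 \E\ln K_R(\sigma_0,\sigma_n')+\sS(\xi\mid\sigma_0,O)+\sS(\sigma_n\mid R)\\
 \le-nuE_\Lambda+n\ln\|\Pi e^{\theta M}\|-\E\ln g .
\end{multline}
Since $-\ln(1-t)\le t+t^2$ on $[0,\frac12]$,
\begin{equation}\label{eq:g}
 -\E\ln g\le h\sum_{x\in\Lambda^\circ}p(F_x)+C_\ell h^2N/\lambda .
\end{equation}

To bound the norm, let $F=\sum_{x\in\Lambda^\circ}F_x$. As diagonal operators, $0\le\Pi\le e^{-\theta F}$, so $\|\Pi e^{\theta M}\|\le\|e^{-\theta F}e^{\theta M}\|$. We have
\[
 \frac d{dt}e^{-tF}e^{tM}=e^{-tF}e^{tM}\big(M-e^{-tM}Fe^{tM}\big).
\]
The operator $M$ is a sum of one-site terms, so $\|e^{-tM}Fe^{tM}-F\|\le C_\ell tN$ for $0\le t\le1$. By \eqref{eq:FX}, the self-adjoint part of the last bracket is at most $|\Lambda\setminus\Lambda^\circ|+C_\ell tN$. Gronwall's inequality yields
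\begin{equation}\label{eq:norm}
 n\ln\|\Pi e^{\theta M}\|\le h|\Lambda\setminus\Lambda^\circ|+C_\ell h^2N/n .
\end{equation}
The lemma follows from \eqref{eq:resample}--\eqref{eq:norm} and $n\ge\lambda$.
\end{proof}

\subsection{The information in the record and proof of Proposition \ref{prop:entropy}}\label{ssec:conclusion}

\begin{lemma}\label{lem:record}
Fix $h,\ell,\lambda$ and $\eps>0$. If $n$ is large enough, then for all large $\Lambda$ there is $u\in(0,n]$ such that $\sI(R:\eta)\le\lambda\eps N$.
\end{lemma}

\begin{proof}
Order the pairs $(k,x)$ lexicographically, and let $R_{<}$ be the part of the record that precedes $(k,x)$. The event $x\in O_k$ has probability $\gamma$ and is independent of $(\eta,\tau_k,R_<)$. The chain rule gives
\begin{equation}\label{eq:chain}
 \sI(R:\eta)=\gamma\sum_{k,x}\sI(\tau_k|_{W_x}:\eta\mid R_<)\le\gamma\sum_{k,x}\sI(\tau_k|_{W_x}:V_k),
\end{equation}
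where $V_k=(\eta,\sigma_{k-1},O_k,\xi_k)$. For the inequality we used that, given $V_k$, the records of the earlier steps are independent of $\tau_k$.

We estimate the energy of $\tau_k$ given $V_k$. Average Lemma \ref{lem:DV}(b) over $\eta$, with $G=-H$, and use $\sS(\nu)\le N\ln2$. This provides a deterministic $u\in(0,n]$ such that, for all $k$,
\[
 \langle H\mid\eta,\sigma_{k-1}\rangle\le\langle H\mid\eta\rangle+N/n .
\]
Conditioning a law $\nu'$ on the spins in a set $A$ and averaging the result replaces $|\sqrt{\nu'}\rangle\langle\sqrt{\nu'}|$ by its image under $\Delta_A$. This changes the energy by at most $C|A|$. We take for $A$ the union of the recorded windows. With \eqref{eq:energy} we obtain
\[
 \langle H\mid V_k\rangle\le\Big(e_0+\frac{1+C_\ell\lambda}{n}\Big)N+o(N).
\]
For large $n$, Lemma \ref{lem:rigid} bounds the sum over $x$ in \eqref{eq:chain} by $\eps N$ for each $k$. Since $n\gamma=\lambda$, we are done.
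\end{proof}

\begin{proof}[Proof of the second statement in \eqref{eq:entropy}]
Subtract the bound in Lemma \ref{lem:lower} from the one in Lemma \ref{lem:upper}. By \eqref{eq:energy} and $u\le n$, the energy terms contribute $o(N)$ for fixed $n$. Hence
\[
 \sI(\sigma_n:\eta\mid R)\le\Big(\frac{\chi(h)}2+h\delta_\ell+\frac{C_\ell h^2}\lambda\Big)N+o(N).
\]
The pair $(\sigma_n,\eta)$ has law $p$, and $\sI(\sigma_n:\eta)\le\sI(R:\eta)+\sI(\sigma_n:\eta\mid R)$. Choosing $n$ and $u$ as in Lemma \ref{lem:record}, we find
\[
 \limsup_\Lambda\frac1N\sI(\sigma_\Lambda:\sigma_{\Lambda^c})\le\lambda\eps+\frac{C_\ell h^2}\lambda+h\delta_\ell+\frac{\chi(h)}2 .
\]
Let $\eps\to0$, then $\lambda\to\infty$, then $\ell\to\infty$ using \eqref{eq:deltal}, and finally $h\to\infty$.
\end{proof}

\section{Proof of the main result}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(b)]
By Proposition \ref{prop:phi} we have to show that $s_0=0$. Let first $S=\frac12$, and suppose that $s_0>0$. By Lemma \ref{lem:analytic}, $\phi'(\kappa)>0$ for every $\kappa>0$. Proposition \ref{prop:entropy} then shows that the selected state $\omega$ has $s(\omega)=0$. Hence
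\[
 s_0\le\phi(\kappa)=\kappa m(\omega)\le\kappa
\]
for every $\kappa>0$, a contradiction.

For general $S$, replace each site by $2S$ spins $\frac12$ and let $\vec S_x$ be their sum. Consider
\[
 H'_\Lambda=H_\Lambda+J_0\sum_{x\in\Lambda}\big(S(S+1)-\vec S_x^{\,2}\big),\qquad J_0>0 .
\]
Up to a constant, this is a spin-$\frac12$ Hamiltonian satisfying (A1)--(A3). It commutes with every $\vec S_x^{\,2}$. On the sector where all total spins equal $S$, it is the original Hamiltonian.

Consider a sector where $k$ total spins are smaller than $S$. There the added term is at least $2SJ_0k$. Deleting all terms of $H_\Lambda$ that involve those $k$ sites changes it by at most $Ck$ in norm. After the deletion, it has the same lowest eigenvalue in this sector as in the maximal one. So for large $J_0$, independently of $\Lambda$, the lowest eigenvalue of $H'_\Lambda$ is $E_\Lambda$. The original partition function is at most that of $H'_\Lambda$. By \eqref{eq:var} and \eqref{eq:phi}, the original residual entropy is at most $2S$ times that of $H'$, which is zero.
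\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(a)]
By Proposition \ref{prop:phi}, all limit points of $\omega_\beta$ lie in $\cG$. Upper semicontinuity and part (b) give $s(\omega_\beta)\to0$. The free energy per site equals $e_0-\beta^{-1}\phi_\beta(0)$, and $\phi_\beta(0)\to s_0=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(c)]
For every $\beta>0$ we have $n_\Lambda(\eps)\le e^{\beta(E_\Lambda+\eps N)}\Tr e^{-\beta H_\Lambda}$. Thus $\limsup_\Lambda N^{-1}\ln n_\Lambda(\eps)\le\beta\eps+\phi_\beta(0)$. Let $\eps\to0$ and then $\beta\to\infty$.
\end{proof}

\appendix
\section{Properties of Lee--Yang operators}\label{app}

For completeness we prove Lemma \ref{lem:LY}.

\begin{proof}
(a) Closure under limits is Hurwitz's theorem, and closure under tensor products is clear. Suppose that $a+bu+cv+duv$ has no zero in $\D^2$. Setting $u=v$ and considering the product of the roots gives $a\neq0$ and $|d|\le|a|$. So $a+dq\ne0$ for $q\in\D$. This is Asano's contraction. Applied to each pair $(u_x,v_x)$ in $P_A(z,u)P_B(v,w)$, it produces the polynomial of $Aq^\cN B$. Applied to $P_A(v,u)$, it produces $\Tr[Aq^\cN]$. The limit $q\to1$ shows that $AB\in\cL$.

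(b) The polynomial of $1+aX$ is $(1+a)+(1-a)zw$, and $|1-a|\le|1+a|$ if $\Re a\ge0$. The polynomial of $1+cZ$ is $(1+cz)+w(c+z)$, and $|c+z|\le|1+cz|$ for real $|c|\le1$. In the remaining two cases the constant term is $1+a$. The moduli of the other coefficients add up to $2|c|+1-a\le1+a$.

(c) By (A2), the vector $(J^1_{xy},J^2_{xy},J^3_{xy})$ is a nonnegative combination of the four vectors $(1,s,s')$ with $s,s'=\pm1$. In view of (a), (b) and the Trotter formula, it suffices to show that $1+\eps G\in\cL$ for $\eps>0$ and
\[
 G=\tfrac12\big(1+X_1X_2+sY_1Y_2+s'Z_1Z_2\big).
\]
For $s=s'=1$ the operator $G$ exchanges the two spins. The polynomial of $1+\eps G$ is then
\[
 (1+z_1w_2)(1+z_2w_2)\big[\varphi(z_1)+\eps\varphi(z_2)\big],\qquad\varphi(z)=\frac{1+zw_1}{1+zw_2}.
\]
For $w_1,w_2\in\D$, the set $\varphi(\D)$ is a disc or a point and does not contain $0$. By convexity the bracket does not vanish.

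Conjugation by $X_1$ reverses both $s$ and $s'$, and replaces $(z_1,w_1)$ by $(-z_1,-w_1)$. Transposition of the first spin in the basis $|\pm\rangle$ reverses $s$ only, and exchanges $z_1$ and $w_1$. Both operations preserve $\cL$, so all four cases follow.
\end{proof}

\end{document}
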